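\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[On the unirationality of $\mathcal{R}_8$]{On the unirationality of the moduli space of Prym curves of genus eight}
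\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space $\cR_8$ of Prym curves of genus $8$, i.e. of connected \'etale double
covers of curves of genus $8$, is unirational over $\QQ$. Hence the locus of Prym varieties in the
moduli space of principally polarized abelian varieties of dimension $7$ is unirational too.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\cR_g$ of pairs $(C,\eta)$, where $C$ is a smooth projective curve of genus $g$ and
$\eta$ is a nontrivial line bundle with $\eta^{\otimes 2}\simeq \cO_C$, is an irreducible finite cover of
$\cM_g$. It is known to be rational for $g\le 4$ (\cite{Dol1}, \cite{Cat}), unirational for $g=5$
(\cite{ILS}), $g=6$ (\cite{Don}) and $g=7$ (\cite{FV1}, \cite{FV3}), and of general type for large $g$
(\cite{FL}). Farkas and Verra showed that $\cR_8$ and $\cR_9$ are uniruled (\cite{FV3}, \cite{FV4}; see
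also \cite{Far}). Their proof in \cite{FV3} shows that the canonical class of $\overline{\cR}_8$ is not
pseudoeffective, and it yields no parametrization. The unirationality of $\cR_8$ has remained open.
In this paper we prove that $\cR_8$ is unirational, by a construction which is defined over $\QQ$.

Two pencils of degree $5$ map a general curve of genus $8$ to a curve of bidegree $(5,5)$ in
$\PP^1\times\PP^1$ with eight nodes. We obtain such curves, together with $\eta$, from symmetric
$5\times 5$ matrices of forms of bidegree $(1,1)$. The starting point is a curve of bidegree $(5,5)$ with
\emph{twelve} nodes, four of which are marked. We first give a unirational family of such curves of the
maximal dimension $23$. We then attach to each of them a four-parameter family of symmetric matrices
whose determinants keep the eight unmarked nodes and smooth the other four.

Several ingredients have been used before. The relation between symmetric matrices and square roots of
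line bundles is classical, see \cite{Bea}, and nodal conic bundles parametrize $\cR_g$ for $g\le 6$, see
\cite[\S 4.6]{Ver}. Making a determinantal condition linear by prescribing the kernel is a standard
device, used for instance in \cite{BvB}. Our family of twelve-nodal curves is modelled on Mukai's
description \cite{Muk} of curves of genus $8$. Farkas and Verra reduce the unirationality of moduli of
odd spin curves to that of a space of nodal curves, by a different construction, in \cite{FV2} and
\cite{FV5}. Our proof does not depend on these papers, and the one example it needs can be checked by hand.

\section{Twelve-nodal curves and Prym curves}

We work over $\CC$ unless a field of definition is mentioned. Put $P=\PP^1\times\PP^1$, with coordinates
$s,t$ on $\Aff^2\subset P$. A form of bidegree $(a,b)$ is written as a polynomial of degree $\le a$ in $s$
and $\le b$ in $t$. A \emph{nodal} curve is a reduced, possibly reducible curve with at most ordinary
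double points.

Let $V_\delta$ be the variety of pairs $(D,\Sigma)$, where $D=\{f=0\}\subset P$ is a nodal curve of
bidegree $(5,5)$ and $\Sigma$ is a set of $\delta$ nodes of $D$. Since $-K_P$ is ample, the nodes of $D$
impose independent conditions on $|\cO(5,5)|$, and Severi's theory of nodal curves (see \cite{Tan}) gives
the following.
\begin{itemize}
\item[(S1)] $V_\delta$ is smooth of pure dimension $35-\delta$. The map $V_\delta\to|\cO(5,5)|$ is an
immersion, and the tangent space at $(D,\Sigma)$ is $H^0(\cI_\Sigma(5,5))/\CC f$.
\item[(S2)] A general member $(D',\Sigma')$ of the component of $V_\delta$ through $(D,\Sigma)$ has
$\Sigma'=\mathrm{Sing}\,D'$. If $D\setminus\Sigma$ is connected, then $D'$ is irreducible.
\end{itemize}

\begin{definition}\label{dMarked}
A \emph{marked curve} is a triple $(D,Z,T)$, where $D$ is a nodal curve of bidegree $(5,5)$, $Z$ is a set of
eight nodes of $D$, and $T=(z_0,\dots,z_3)$ is an ordered quadruple of further nodes of $D$ lying in
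$\Aff^2$. Marked curves form a variety $\cV$ which is \'etale over $V_{12}$, hence smooth of dimension $23$.

A marked curve is called \emph{good} if
\begin{itemize}
\item[(G1)] $D$ is irreducible and $\mathrm{Sing}\,D=Z\cup T$;
\item[(G2)] $H^0(\cI_Z(3,1))=H^0(\cI_Z(1,3))=0$;
\item[(G3)] $H^0(\cI_{Z\cup T}(3,2))=H^0(\cI_{Z\cup T}(2,3))=0$;
\item[(G4)] the blow-up of $P$ in $T$ is a del Pezzo surface.
\end{itemize}
\end{definition}

\begin{theorem}\label{tBase}
There are a variety $\cP$, rational over $\QQ$, and a morphism $\cP\to\cV$, defined over $\QQ$, which
dominates an irreducible component $\cB$ of $\cV$. A general member of $\cB$ is good.
\end{theorem}

\begin{proof}
Consider the vector bundle
\[
\cE=\cO\oplus\cO(1,0)^{\oplus 2}\oplus\cO(0,1)^{\oplus 2}\oplus\cO(1,1),
\]
which has $h^0(\cE)=13$, $\det\cE=\cO(3,3)$ and $c_2(\cE)=8$. It carries the nondegenerate quadratic form
with values in $\cO(1,1)$ given, together with its polar form, by
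\[
q(e)=e_0e_5+e_1e_4+e_2e_3,\qquad \langle e,e'\rangle=\sum_{k=0}^5 e_ke'_{5-k}.
\]
For sections $u_0,\dots,u_4$ of $\cE$ define $x=u_0\wedge\dots\wedge u_4\in H^0(\cE(2,2))$ by
$\langle x,e\rangle=\det(e,u_0,\dots,u_4)$. Then $x$ is orthogonal to all the $u_j$, and $q(x)$ is a form of
bidegree $(5,5)$. If the zero scheme $Z$ of $x$ is finite, the Hilbert--Burch complex
\[
0\to\cO^{\oplus 5}\to\cE\to\cI_Z(3,3)\to 0
\]
is exact, so $Z$ has length $8$.

For any $x\in H^0(\cE(2,2))$ put $U(x)=\{u\in H^0(\cE)\mid\langle u,x\rangle=0\}$. We will use the
following converse.
\begin{itemize}
\item[($\dagger$)] If $x$ has finitely many zeros and $u_0,\dots,u_4\in U(x)$ are linearly independent at
some point, then $u_0\wedge\dots\wedge u_4$ is a nonzero constant multiple of $x$, and the $u_j$ are a basis
of $U(x)$.
\end{itemize}
Indeed, the wedge product is $x$ times a nonzero rational function which is regular outside a finite set,
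hence constant. So the $u_j$ are a frame of $x^\perp$ outside a finite set, and the coefficients of any
$u\in U(x)$ in this frame are constant for the same reason.

\smallskip
\emph{Step 1: the variety $\cP$.}
For $j=0,\dots,3$ choose $z_j=(s_j,t_j)\in\Aff^2$ and $y_j\in\Aff^4$, and put
\[
\xi_j=(1,\ y_{j1},\ y_{j2},\ y_{j3},\ y_{j4},\ -y_{j1}y_{j4}-y_{j2}y_{j3}),
\]
so that $q(\xi_j)=0$. We impose on $u_0,\dots,u_4\in H^0(\cE)$ the linear equations
\begin{gather}
\langle u_j(z_k),\xi_k\rangle=0\qquad(0\le j\le 4,\ 0\le k\le 3,\ k\ne j),\label{eq1}\\
u_j(z_j)=\xi_j,\quad
\langle\partial_su_j(z_j),\xi_j\rangle=\langle\partial_tu_j(z_j),\xi_j\rangle=0\qquad(0\le j\le 3).\label{eq2}
\end{gather}
These are eleven equations on each of $u_0,\dots,u_3$ and four on $u_4$. They are independent under the
following condition, which defines a dense open subset of $\Aff^{24}$.
\begin{itemize}
\item[($*$)] The $s_j$ are distinct, the $t_j$ are distinct, and for each $j$ the three points
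\[
\left(\frac{y_{k1}-y_{j1}}{s_k-s_j},\ \frac{y_{k2}-y_{j2}}{s_k-s_j}\right),\qquad k\ne j,
\]
are not collinear.
\end{itemize}
To see this, fix $j\le 3$ and put $s'=s-s_j$, $t'=t-t_j$. The sections vanishing at $z_j$ form the
$7$-dimensional space of all
\[
(0,\ \alpha_1s',\ \alpha_2s',\ \alpha_3t',\ \alpha_4t',\ \gamma_1s'+\gamma_2t'+\gamma_3s't').
\]
The two conditions on the derivatives determine $\gamma_1$ and $\gamma_2$. After substituting them,
equation \eqref{eq1} becomes
\[
\frac{\alpha_1(y_{k4}-y_{j4})+\alpha_2(y_{k3}-y_{j3})}{t_k-t_j}
+\frac{\alpha_3(y_{k2}-y_{j2})+\alpha_4(y_{k1}-y_{j1})}{s_k-s_j}+\gamma_3=0 .
\]
By ($*$) these three equations can be solved for $\alpha_3,\alpha_4,\gamma_3$. So the eleven equations are
independent, and this implies the independence of the four equations on $u_4$. The solutions of
\eqref{eq1} and \eqref{eq2} therefore form an affine bundle over an open subset of $\Aff^{24}$. Its total
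space is geometrically irreducible and rational over $\QQ$.

Let $\cP$ be the open subset of this total space on which the zero scheme $Z$ of
$x=u_0\wedge\dots\wedge u_4$ is finite, reduced and disjoint from $T=(z_0,\dots,z_3)$, and on which
$D=\{q(x)=0\}$ is a nodal curve. We will see in Step 3 that $\cP$ is not empty.

For a point of $\cP$ the curve $D$ is clearly singular along $Z$. It is also singular at each $z_j$. Indeed,
$\xi_j$ is orthogonal to the five independent vectors $u_k(z_j)$, so $x(z_j)=\lambda\xi_j$ for some
$\lambda$, and $q(x)(z_j)=0$. Differentiating $\langle u_j,x\rangle=0$ gives, for $\partial=\partial_s$ or
$\partial_t$,
\[
\partial q(x)(z_j)=\lambda\langle u_j(z_j),\partial x(z_j)\rangle
=-\lambda^2\langle\partial u_j(z_j),\xi_j\rangle=0 .
\]
We thus have a morphism $\cP\to\cV$ over $\QQ$.

\smallskip
\emph{Step 2: an example.}
With $i=\sqrt{-1}$ let $x\in H^0(\cE(2,2))$ have the components
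\begin{align*}
x_0&=(t-s)(t-is), & x_5&=s\,x_0,\\
x_1&=(1-i)s^3t+is^2t^2-1, & x_4&=(1+i)s^2t^3-2s+(1-i)t,\\
x_2&=s^3t^2+is-(1+i)t, & x_3&=(1-i)st^3-s^2t^2+i .
\end{align*}
Multiplying out gives
\[
q(x)=s(s^4-1)(t^4-1).
\]
So $D_0=\{q(x)=0\}$ is the union of the ten lines $s=0,\pm1,\pm i$ and $t=\infty,\pm1,\pm i$. Let
$\sigma(s,t)=(is,it)$. Let $Z_0$ be the union of the $\sigma$-orbits of $(1,1)$ and $(1,i)$, and let $T_0$
consist of the points $z_j=(i^j,-i^j)$. Then $b_0=(D_0,Z_0,T_0)$ is a marked curve. We record four facts
about it.

(a) \emph{$Z_0$ imposes independent conditions on forms of bidegree $(2,2)$, $(3,1)$ and $(1,3)$, and
$Z_0\cup T_0$ does so on forms of bidegree $(3,2)$ and $(2,3)$.}
Give $s^at^b$ the weight $a+b$ modulo $4$. Since all the orbits are free, it suffices to check independence
on each weight space, using one point from each orbit. The values of $s^at^b$ at $(1,1)$, $(1,i)$, $(1,-1)$
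are $1$, $i^b$, $i^{2b}$. In the first three bidegrees every weight is attained by at least two monomials
with distinct exponents $b\le 3$, and in the last two by three such monomials. Vandermonde's determinant
now gives the assertion.

(b) \emph{The zero scheme of $x$ is $Z_0$, and $H^0(\cI_{Z_0}^2(5,5))$ is the direct sum of the
$8$-dimensional space $x_0\cdot H^0(\cI_{Z_0}(3,3))$ and of the lines spanned by $x_1x_3$, $x_1x_4$,
$x_2x_3$, $x_2x_4$.}
The curve $J=\{x_0=0\}$ consists of two smooth rational curves meeting transversally in $(0,0)$ and
$(\infty,\infty)$. On these we have
\[
(x_1,x_2,x_3,x_4)=(s^4-1)\cdot
\begin{cases}
(1,\ s,\ -i,\ (1+i)s) & \text{for } t=s,\\
(1,\ -s,\ -i,\ (1-i)s) & \text{for } t=is.
\end{cases}
\]
This gives the zero scheme, and it shows that the four products are independent on $J$. Restriction to $J$
maps $H^0(\cI^2_{Z_0}(5,5))$ to the sections of $\cO_J(5,5)(-2Z_0)$. This line bundle has degree $2$ on both
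components, so it has four sections. The kernel of the restriction is $x_0\cdot H^0(\cI_{Z_0}(3,3))$, which
has dimension $8$ by (a).

(c) \emph{The points $z_j$ and the vectors $\xi_j=x(z_j)/x_0(z_j)$ satisfy $(*)$.}
We have $\xi_0=(1,i,1,i,i-1,1)$, $y_{k1}=(-1)^ki$ and $y_{k2}=i^{-k}$. For $j=0$ the three points in ($*$)
are $(i-1,i)$, $(0,1)$ and $(1+i,-i)$, which are not collinear. The other cases follow by applying $\sigma$.

(d) \emph{$U(x)$ has dimension $5$ and maps isomorphically onto each $x(z_j)^\perp$. The four sections
$u_j\in U(x)$ with $u_j(z_j)=\xi_j$ are linearly independent.}
The sections
\begin{align*}
r_0&=(0,\ 0,\ -i,\ 0,\ 1,\ (1+i)st), & r_2&=(0,\ -s,\ 0,\ (1+i)t,\ 0,\ 2i),\\
r_1&=(0,\ -1,\ 0,\ 2i,\ (1-i)t,\ 0), & r_3&=(1,\ 0,\ 0,\ 0,\ 0,\ -s),\\
r_1'&=(0,\ -1,\ is,\ i,\ 0,\ 0)
\end{align*}
are orthogonal to $x$, and their values at $z_0=(1,-1)$ are independent. The first assertion follows from
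($\dagger$) and (b). Put
\[
\rho_0=(i-1)r_0,\qquad \rho_1=r_1-(1+i)r_1',\qquad \rho_2=-ir_2,\qquad \rho_3=2r_3 .
\]
These four sections are independent, and $\sum_m\rho_m(z_0)=2\xi_0$. With
$g=\mathrm{diag}(-1,1,i,1,i,-i)$ we have $x\circ\sigma=gx$ and $\rho_m\circ\sigma=i^{m-1}g\rho_m$.
Hence $u_j$ is a nonzero multiple of $\sum_m i^{-jm}\rho_m$, and the $u_j$ are independent.

\smallskip
\emph{Step 3: dominance.}
Let $\cB$ be the component of $\cV$ through $b_0$, and let $b=(D,Z,T)$ vary in a small analytic
neighbourhood of $b_0$ in $\cB$. By (a), the spaces $H^0(\cI_Z(m,n))$ with $2\le m,n\le 3$ have constant
dimension. So $x_0,\dots,x_4$ extend holomorphically to forms vanishing on $Z$. By semicontinuity the
direct sum decomposition in (b) persists. An equation of $D$ therefore has the form
\[
x_0x_5+\sum_{k=1,2}\ \sum_{l=3,4}c_{kl}x_kx_l ,
\]
where $x_5\in H^0(\cI_Z(3,3))$ and the $c_{kl}$ depend holomorphically on $b$. After replacing $x_3,x_4$ by
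linear combinations of them, we obtain a holomorphic deformation $x$ of the section of Step 2 such that $x$
vanishes on $Z$ and $D=\{q(x)=0\}$. It still has finitely many zeros.

The space $U(x)$ is the kernel of a map from the $13$-dimensional space $H^0(\cE)$ to the $8$-dimensional
space $H^0(\cI_Z(3,3))$, and this map is surjective at $b_0$ by (d). So the spaces $U(x)$ form a vector
bundle of rank $5$, and (c) and (d) remain true near $b_0$. Here $\xi_j=x(z_j)/x_0(z_j)$ lies in
$x(z_j)^\perp$ because $z_j\in D$. Complete the sections $u_0,\dots,u_3$ of (d) to a basis
$u_0,\dots,u_4$ of $U(x)$. Then \eqref{eq1} is clear. As $D$ is singular at $z_j$, we also have
\[
\langle\partial u_j(z_j),x(z_j)\rangle=-\langle\xi_j,\partial x(z_j)\rangle
=-\partial q(x)(z_j)/x_0(z_j)=0,
\]
which gives \eqref{eq2}. By ($\dagger$) the product $u_0\wedge\dots\wedge u_4$ is a nonzero multiple of $x$.
Its zero scheme has length $8$ and contains $Z$, so it equals $Z$. We have found a point of $\cP$ over $b$.

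Thus the image of the irreducible variety $\cP$ contains a neighbourhood of $b_0$ in the smooth variety
$\cV$. Hence $\cP$ maps dominantly to $\cB$.

It remains to see that a general member of $\cB$ is good. The lines $s=0$ and $t=\infty$ contain no point of
$Z_0\cup T_0$, so $D_0\setminus(Z_0\cup T_0)$ is connected, and (G1) follows from (S2). Conditions (G2) and
(G3) are open, and they hold at $b_0$ by (a). Finally, (G4) holds for four general points, and the $z_j$ are
free parameters on $\cP$.
\end{proof}

\begin{remark}\label{rMukai}
The equation $q(x)=0$ comes from Mukai's model \cite{Muk}. Two pencils of degree $5$ on a curve section of
the Grassmannian $\mathrm{Gr}(2,6)$ correspond to two Schubert hyperplanes. The section of
$\mathrm{Gr}(2,6)$ by these is birationally a bundle of quadrics $\mathrm{Gr}(2,4)$ over $P$, and the five
remaining hyperplanes play the role of $u_0,\dots,u_4$.
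\end{remark}

We now pass from marked curves to Prym curves. Fix a good marked curve $(D,Z,T)$, with $z_j=(s_j,t_j)$. Let
$S\to P$ be the blow-up of $T$, with exceptional curves $E_0,\dots,E_3$. Let $c_1,c_2$ be the pull-backs of
$\cO(1,0)$, $\cO(0,1)$, and put
\[
H=-K_S=2c_1+2c_2-\sum_jE_j,\qquad W=H^0(S,H)=H^0(\cI_T(2,2)).
\]
The linear system $|H|$ embeds $S$ in the $\PP^4$ whose space of linear forms is $W$. The image is the base
locus of a pencil of quadrics, and $|c_1|$, $|c_2|$, $|H-c_1|$, $|H-c_2|$ are base point free pencils of
conics; see \cite[\S 8.6]{Dol2}. We regard $S$ as a subvariety of $P\times\PP^4$ and $Z$ as a subset of $S$.
A form of \emph{tridegree} $(l,m,n)$ is an element of $H^0(\cO(l,m))\otimes\mathrm{Sym}^nW$.

Choose bases $\varphi_1,\varphi_2$ of $H^0(\cI_T(1,2))=H^0(H-c_1)$ and $\psi_1,\psi_2$ of
$H^0(\cI_T(2,1))=H^0(H-c_2)$. For $k=1,2$ put
\[
a_k=s\otimes\varphi_k-1\otimes s\varphi_k,\qquad b_k=t\otimes\psi_k-1\otimes t\psi_k .
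\]
These are forms of tridegree $(1,0,1)$ and $(0,1,1)$ respectively, and they vanish on $S$.

\begin{lemma}\label{lSurface}
The surface $S$ is the zero scheme of $a_1,a_2,b_1,b_2$ in $P\times\PP^4$. The forms of tridegree $(1,0,1)$
vanishing on $Z$ are the linear combinations of $a_1,a_2$, and those of tridegree $(0,1,1)$ are the linear
combinations of $b_1,b_2$. In both tridegrees $Z$ imposes independent conditions.
\end{lemma}

\begin{proof}
Since $H^0(H-2c_1)=0$, the base point free pencil trick shows that $\varphi_1$, $\varphi_2$, $s\varphi_1$,
$s\varphi_2$ are independent elements of $W$. So the zero scheme of $a_1,a_2$ in $\PP^1\times\PP^4$ is a small
resolution of a quadric $Q_1\subset\PP^4$ of rank $4$. This quadric contains the image of $S$. Its two
families of planes cut out $|c_1|$ and $|H-c_1|$. As these pencils have no base points, the vertex of $Q_1$
is not on the image of $S$. In the same way $b_1,b_2$ give a quadric $Q_2$. We have $Q_2\ne Q_1$ because
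$c_2$ differs from $c_1$ and from $H-c_1$. Hence $Q_1\cap Q_2$ is the image of $S$, and it avoids both
vertices. The zero scheme of the four forms thus maps isomorphically onto it, and so equals $S$.

A form of tridegree $(1,0,1)$ which vanishes on $Z$ restricts on $S$ to an element of
$H^0(\cI_{Z\cup T}(3,2))$, and this space is zero by (G3). By the pencil trick the kernel of
$H^0(c_1)\otimes W\to H^0(H+c_1)$ is isomorphic to $H^0(H-c_1)$, so it is spanned by $a_1,a_2$. There are ten
independent forms of this tridegree, so the eight points of $Z$ impose independent conditions. The other
tridegree is treated in the same way.
\end{proof}

The strict transform $\widetilde D\subset S$ of $D$ has class $2H+c_1+c_2$.

\begin{lemma}\label{lLift}
There is a form $M$ of tridegree $(1,1,2)$ which cuts out $\widetilde D$ on $S$ and such that the
hypersurface $\{M=0\}\subset P\times\PP^4$ is singular at the eight points of $Z$.
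\end{lemma}

\begin{proof}
Twist the Koszul resolution of $\cO_S$ by $\cO(1,1,2)$. Its terms become sums of line bundles
$\cO(1-m,1-n,2-m-n)$ with $0\le m,n\le 2$, none of which has higher cohomology. So an equation of
$\widetilde D$ lifts to a form $M'$ of tridegree $(1,1,2)$.

At a point $z\in Z$ the form $M'$ vanishes, and $dM'$ vanishes on the tangent space of $S$. Hence $dM'$ is a
linear combination of $da_1,da_2,db_1,db_2$ at $z$. By Lemma \ref{lSurface} there are forms $b_k'$ of
tridegree $(0,1,1)$ and $a'_k$ of tridegree $(1,0,1)$ whose values at the eight points are the coefficients
of $da_k$ and of $db_k$ respectively. Then $M=M'-\sum_k(a_kb'_k+a'_kb_k)$ has the required properties.
\end{proof}

After choosing a basis of $W$ we view $M$ as a symmetric $5\times 5$ matrix of forms of bidegree $(1,1)$.
The hypersurface is singular at a point $(p,v)$ exactly when
\begin{equation}\label{eqSing}
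M(p)v=0\qquad\text{and}\qquad v^{T}\,dM(p)\,v=0 .
\end{equation}
Let $A$ be the $4\times5$ matrix of forms on $P$ whose rows are $a_1,a_2,b_1,b_2$. The fibre of $S$ over
$p\in P$ is the projectivized kernel of $A(p)$. Thus $A$ has rank $4$ outside $T$ and rank $3$ at the
points of $T$.

\begin{definition}\label{dFamily}
For a constant $2\times2$ matrix $\Theta$ put
\[
\widehat\Theta=\begin{pmatrix}0&\Theta\\ \Theta^T&0\end{pmatrix},\qquad
N_\Theta=\begin{pmatrix}M&A^T\\ A&\widehat\Theta\end{pmatrix},\qquad f_\Theta=\det N_\Theta .
\]
If $\Theta$ is invertible, put $M_\Theta=M-A^T\widehat\Theta^{-1}A$.
\end{definition}

The matrix $N_\Theta$ is a symmetric homomorphism $\mathcal G^\vee\to\mathcal G(1,1)$, where
$\mathcal G=\cO^{\oplus5}\oplus\cO(0,-1)^{\oplus2}\oplus\cO(-1,0)^{\oplus2}$. So $f_\Theta$ is a form of
bidegree $(5,5)$.

For invertible $\Theta$ the matrix $M_\Theta$ is a Schur complement of $N_\Theta$. The two matrices have the
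same corank at every point, and $f_\Theta=(\det\Theta)^2\det M_\Theta$. As a form of tridegree $(1,1,2)$,
$M_\Theta$ differs from $M$ by a linear combination of the products $a_kb_l$. These are singular along $S$,
so $M_\Theta$ satisfies \eqref{eqSing} at all points of $Z$. At such a point $(p,v)$ the adjugate of
$M_\Theta(p)$ is a multiple of $vv^T$. Hence $f_\Theta$ and $df_\Theta$ vanish at $p$. In other words,
\begin{equation}\label{eqNodes}
f_\Theta\in H^0(\cI_Z^2(5,5)).
\end{equation}
The next proposition says that the four entries of $\Theta$ smooth the four nodes $z_j$ independently.

\begin{proposition}\label{pSmoothing}
The form $f_0$ is an equation of $D$, and $N_0$ has corank at most $1$ at every point of $P$. Moreover, the
map $\Theta\mapsto(f_\Theta(z_0),\dots,f_\Theta(z_3))\in\CC^4$ has invertible differential at $\Theta=0$.
\end{proposition}

\begin{proof}
Let $v$ be the vector of signed maximal minors of $A$. Expanding the determinant gives $f_0=\pm v^TMv$. Over
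$P\setminus T$ the vector $v$ vanishes nowhere and defines the inverse of $S\to P$. So $f_0$ cuts out $D$
there, and hence everywhere.

The corank of $N_0(p)$ is the sum of $\dim\ker A(p)^T$ and the corank of the restriction of the quadratic
form $M(p)$ to $\ker A(p)$. For $p\notin T$ the first number is $0$ and the second is at most $1$. For
$p=z_j$ the first number is $1$. The restricted form then cuts out $\widetilde D\cap E_j$, which consists of
two distinct points, so it is nondegenerate. Thus $N_0(z_j)$ has corank $1$. Its kernel is spanned by a
vector $(0,w_j)$, where $w_j$ is the linear relation among the rows of $A(z_j)$.

These rows are the elements $-(s-s_j)\varphi_k$ and $-(t-t_j)\psi_k$ of $W$. Let $\chi_j$ be the form of
bidegree $(1,1)$ vanishing at the three points $z_k$, $k\ne j$. Let $\alpha_j,\beta_j\in\CC^2$ be the
coordinate vectors of
\[
(t-t_j)\chi_j\in H^0(H-c_1)\qquad\text{and}\qquad(s-s_j)\chi_j\in H^0(H-c_2)
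\]
in the bases $\varphi_k$ and $\psi_k$. Then we may take $w_j=(\alpha_j,-\beta_j)$. The adjugate of $N_0(z_j)$
is a nonzero multiple of $(0,w_j)(0,w_j)^T$. So the differential of $f_\Theta(z_j)$ at $\Theta=0$ is a
nonzero multiple of $\Theta\mapsto\alpha_j^T\Theta\beta_j$. We have to show that the four tensors
$\alpha_j\otimes\beta_j$ are linearly independent.

Sending a point of $S$ to the members of the two pencils through it defines a morphism
\[
S\to|H-c_1|\times|H-c_2|\simeq\PP^1\times\PP^1 .
\]
It is surjective because $(H-c_1)\cdot(H-c_2)=1$. The form $\chi_j$ defines a $(-1)$-curve $C_j$ of class
$c_1+c_2-\sum_{k\ne j}E_k$, and this curve is contracted to the point $([\alpha_j],[\beta_j])$. If the four
tensors were dependent, the four points would lie on a curve of bidegree $(1,1)$. Its pull-back to $S$ would
contain all the $C_j$, so the class
\[
2H-c_1-c_2-\sum_jC_j=\sum_jE_j-c_1-c_2
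\]
would be effective. This is impossible, since its intersection number with the nef class $c_1$ is $-1$.
\end{proof}

Now let the marked curve vary. The bases $\varphi_k$, $\psi_k$, a basis of $W$, and the form $M$ are obtained
by solving linear equations. These equations are defined over the field of definition of $(D,Z,T)$, since
only the subscheme $Z$ enters and not its individual points. So all these data can be chosen with
coefficients in the function field $\QQ(\cP)$. This gives a rational map over $\QQ$,
\[
\Phi\colon\cP\times\Aff^4\dashrightarrow|\cO(5,5)|,\qquad(\pi,\Theta)\mapsto\Gamma=\{f_\Theta=0\},
\]
which is defined at $(\pi,0)$ for general $\pi\in\cP$.

\begin{corollary}\label{cSeveri}
For general $(\pi,\Theta)$ the curve $\Gamma$ is irreducible and nodal with $\mathrm{Sing}\,\Gamma=Z$, and
$M_\Theta$ has corank $1$ at every point of $\Gamma$. The pairs $(\Gamma,Z)$ are dense in an irreducible
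component of $V_8$.
\end{corollary}

\begin{proof}
Being irreducible and nodal is an open condition on $\Gamma$, and having corank at most $1$ everywhere is an
open condition on $N_\Theta$. Both hold for $\Theta=0$, so both hold in general. By \eqref{eqNodes}, the map
$\Phi$ lifts to a rational map $\cP\times\Aff^4\dashrightarrow V_8$.

Consider the differential of $\Phi$ at $(\pi,0)$ for general $\pi$. By Theorem \ref{tBase}, generic
smoothness and (S1), it maps the tangent space of $\cP$ onto the $23$-dimensional space
$H^0(\cI_{Z\cup T}(5,5))/\CC f_0$. All forms in this space vanish on $T$. By Proposition \ref{pSmoothing},
the forms coming from the tangent space of $\Aff^4$ take arbitrary values on $T$. So the differential has
rank $27=\dim V_8$, and a component of $V_8$ is dominated. By (S2), a general $\Gamma$ has no nodes outside
$Z$.
\end{proof}

For $\Gamma$ as in Corollary \ref{cSeveri}, let $\nu\colon C\to\Gamma$ be the normalization. It has genus
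$16-8=8$. Put $L_1=\nu^*\cO(1,0)$, $L_2=\nu^*\cO(0,1)$ and $\Delta=\nu^{-1}(Z)$. Then
\begin{equation}\label{eqAdj}
\omega_C\simeq\nu^*\cO(3,3)(-\Delta),\qquad\nu_*\cO_C(-\Delta)=\cI_{Z/\Gamma}.
\end{equation}
Define a sheaf $F$ by the exact sequence
\begin{equation}\label{eqF}
0\to W^\vee\otimes\cO(-1,-1)\xrightarrow{\ M_\Theta\ }W\otimes\cO\to F\to0 .
\end{equation}
Since $M_\Theta$ has corank $1$ along $\Gamma$, the sheaf $F$ is a line bundle on $\Gamma$.

\begin{lemma}\label{lEta}
The line bundle $\eta=\nu^*F(-2,-2)$ is nontrivial, and $\eta^{\otimes2}\simeq\cO_C$.
\end{lemma}

\begin{proof}
The adjugate of $M_\Theta$ is a symmetric bilinear form on $W\otimes\cO$ with values in $\cO(4,4)$. Along
$\Gamma$ it vanishes nowhere and annihilates the image of $M_\Theta$. So it induces an isomorphism
$F^{\otimes2}\simeq\cO_\Gamma(4,4)$, and $\eta^{\otimes 2}$ is trivial.

Since $\cO(0,-1)$ has no cohomology, \eqref{eqF} identifies $H^0(F(1,0))$ with the space of forms of
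tridegree $(1,0,1)$. Let $(p,v)\in S$ be a point of $Z$. By \eqref{eqSing} the fibre of $F$ at $p$ is dual to
the line $\CC v=\ker M_\Theta(p)$. So a section of $F(1,0)$ vanishes at $p$ if and only if the corresponding
form vanishes at $(p,v)$. Lemma \ref{lSurface} and \eqref{eqAdj} now give
\[
h^0(C,\omega_C\otimes\eta\otimes L_2^{-1})=h^0(\Gamma,F(1,0)\otimes\cI_{Z/\Gamma})=2 .
\]
On the other hand $h^0(\omega_C\otimes L_2^{-1})=h^0(L_2)+2\ge4$ by Riemann--Roch. Hence $\eta$ is not trivial.
\end{proof}

\begin{remark}\label{rSpecial}
One might try to obtain $M$ directly, by prescribing eight general singular points in $P\times\PP^4$. They
impose $56$ conditions on a space of dimension $60$. But any eight points lie on two independent forms of
tridegree $(1,0,1)$ and two of tridegree $(0,1,1)$. The four products of these already account for the
expected number of solutions, and all their linear combinations have determinant zero. The twelve-nodal
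curve $D$ is what places the eight points in the special position needed for a fifth solution.
\end{remark}

This brings us to the main result.

\begin{theorem}\label{tMain}
The moduli space $\cR_8$ is unirational over $\QQ$. In particular, the closure of the locus of Prym varieties
in $\mathcal A_7$ is unirational over $\QQ$.
\end{theorem}

\begin{proof}
By Corollary \ref{cSeveri} and Lemma \ref{lEta}, the assignment $(\pi,\Theta)\mapsto(C,\eta)$ is a rational
map
\[
\cP\times\Aff^4\dashrightarrow\cR_8
\]
defined over $\QQ$. Its source is rational over $\QQ$. Since $\cR_8$ is irreducible and finite over $\cM_8$,
it suffices to show that the composite map to $\cM_8$ is dominant. By Corollary \ref{cSeveri} this amounts
to showing that the component of $V_8$ through a general $(\Gamma,Z)$ of our family dominates $\cM_8$.

The line bundle $\cO(-4,-2)$ has $H^0=H^1=0$. So \eqref{eqAdj} and (G2) give
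\[
H^0(C,\omega_C\otimes L_1^{-2})=H^0(\Gamma,\cI_{Z/\Gamma}(1,3))=H^0(P,\cI_Z(1,3))=0 .
\]
The same holds for $L_2$. By Serre duality,
\[
H^1(C,\nu^*T_P)=H^1(C,L_1^{2})\oplus H^1(C,L_2^{2})=0 .
\]
Therefore the map $C\to P$ extends to every small deformation of $C$. The images of the deformed maps are
curves of bidegree $(5,5)$ with eight nodes, close to $\Gamma$. As $V_8$ is smooth, they belong to the
component through $(\Gamma,Z)$. So this component dominates $\cM_8$, and $\cR_8$ is unirational over $\QQ$.
The last assertion follows by composing with the Prym map $\cR_8\to\mathcal A_7$.
\end{proof}

\begin{thebibliography}{FV5}

\bibitem[Bea]{Bea} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem[BvB]{BvB} C. B\"ohning, H.-C. Graf von Bothmer, \emph{On the rationality of the moduli space of
L\"uroth quartics}, Math. Ann. \textbf{353} (2012).

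\bibitem[Cat]{Cat} F. Catanese, \emph{On the rationality of certain moduli spaces related to curves of genus
$4$}, in: Algebraic Geometry (Ann Arbor, 1981), Lecture Notes in Math. 1008, Springer, 1983, 30--50.

\bibitem[Dol1]{Dol1} I. Dolgachev, \emph{Rationality of $\mathcal R_2$ and $\mathcal R_3$}, Pure Appl. Math. Q.
\textbf{4} (2008), 501--508.

\bibitem[Dol2]{Dol2} I. Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University
Press, 2012.

\bibitem[Don]{Don} R. Donagi, \emph{The unirationality of $\mathcal A_5$}, Ann. of Math. \textbf{119} (1984), 269--307.

\bibitem[Far]{Far} G. Farkas, \emph{Prym varieties and their moduli}, arXiv:1104.2886.

\bibitem[FL]{FL} G. Farkas, K. Ludwig, \emph{The Kodaira dimension of the moduli space of Prym varieties},
J. Eur. Math. Soc. \textbf{12} (2010), 755--795.

\bibitem[FV1]{FV1} G. Farkas, A. Verra, \emph{Moduli of theta-characteristics via Nikulin surfaces},
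Math. Ann. \textbf{354} (2012), 465--496.

\bibitem[FV2]{FV2} G. Farkas, A. Verra, \emph{The geometry of the moduli space of odd spin curves},
Ann. of Math. \textbf{180} (2014), 927--970.

\bibitem[FV3]{FV3} G. Farkas, A. Verra, \emph{Prym varieties and moduli of polarized Nikulin surfaces},
Adv. Math. \textbf{290} (2016), 314--328.

\bibitem[FV4]{FV4} G. Farkas, A. Verra, \emph{The uniruledness of the Prym moduli space of genus $9$},
arXiv:2310.09084.

\bibitem[FV5]{FV5} G. Farkas, A. Verra, \emph{The unirationality of $\overline{\mathcal S}_9^-$ and moduli
spaces of pointed spin curves}, arXiv:2604.18719.

\bibitem[ILS]{ILS} E. Izadi, M. Lo Giudice, G. K. Sankaran, \emph{The moduli space of \'etale double covers of
genus $5$ curves is unirational}, Pacific J. Math. \textbf{239} (2009), 39--52.

\bibitem[Muk]{Muk} S. Mukai, \emph{Curves and Grassmannians}, in: Algebraic Geometry and Related Topics
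(Inchon, 1992), International Press, 1993, 19--40.

\bibitem[Tan]{Tan} A. Tannenbaum, \emph{Families of algebraic curves with nodes}, Compositio Math.
\textbf{41} (1980), 107--126.

\bibitem[Ver]{Ver} A. Verra, \emph{Rational parametrizations of moduli spaces of curves}, arXiv:1112.6095.

\end{thebibliography}

\end{document}
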